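\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{{\mathcal C}}
\newcommand{\SU}{{\mathcal U}}
\newcommand{\SV}{{\mathcal V}}
\newcommand{\conorm}{\mathfrak{m}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Bernoulli measures on Lyapunov stable classes]{Bernoulli and periodic measures on generic Lyapunov stable homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

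\begin{document}

\begin{abstract}
We prove that, for a $C^1$-generic diffeomorphism in any dimension, every invariant measure on a Lyapunov stable homoclinic class is a limit of periodic measures of that class. If the class has period one, its Bernoulli measures are dense as well. We do not assume that the class is isolated, that the measure is hyperbolic, or that there is a dominated splitting. The proof rests on an ergodic closing lemma which controls how close the closed orbit comes to itself. For an arbitrary homoclinic class, it yields approximating periodic orbits which are joined to the class by a transverse heteroclinic orbit.
\end{abstract}

\maketitle

\section{Introduction}

The invariant measures of a hyperbolic basic set are well understood. Sigmund proved that the periodic measures are dense among them \cite{S1}, and that the Bernoulli measures are dense when the set is topologically mixing \cite{S2}. For a $C^1$-generic diffeomorphism, the homoclinic classes are the chain recurrence classes which contain a periodic point \cite{BC}. They take the place of the basic sets, and one would like to know whether Sigmund's theorems hold for them.

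For \emph{isolated} classes they do. The first was extended by Abdenur, Bonatti and Crovisier \cite{ABC}, and the second by Arbieto, Catalan and Santiago \cite{ACS}. Ma\~n\'e's ergodic closing lemma \cite{M} provides periodic orbits near the class, and isolation forces them to belong to it. It is conjectured that the periodic measures are dense without isolation, see \cite{B}. An ergodic measure is known to be approximated inside its class if it is hyperbolic and its stable and unstable bundles form a dominated splitting \cite{C2}. Recent results on all the measures of a class, such as those in \cite{CD,DGWY}, still assume isolation.

Isolation may fail even for Lyapunov stable classes. On every manifold of dimension at least three, there are open sets of diffeomorphisms whose generic elements have Lyapunov stable homoclinic classes but no attractor \cite{BLY}. Our first result covers such classes.

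\begin{mainthm}\label{t.bernoulli}
Let $H$ be a non-trivial homoclinic class of a generic diffeomorphism $f$, which is Lyapunov stable for $f$ or for $f^{-1}$. If $H$ has period one, then the Bernoulli measures are dense among the invariant measures supported on $H$, and the weakly mixing ones are residual. If $H$ has period $\ell$, the measures isomorphic to the product of a Bernoulli shift with a cyclic permutation of $\ell$ points are dense.
\end{mainthm}

A class has period one exactly when it has the homoclinic large periods property of \cite{ACS}. This implies topological mixing, and for generic isolated classes it is equivalent to it \cite{AC}. We do not know whether the equivalence survives without isolation.

Theorem \ref{t.bernoulli} is deduced, as in \cite{ACS}, from the density of periodic measures. Thus the main point is the Lyapunov stable case of the conjecture above.

\begin{mainthm}\label{t.periodic}
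Let $H$ be a homoclinic class of a generic diffeomorphism $f$, which is Lyapunov stable for $f$ or for $f^{-1}$. Then every invariant measure supported on $H$ is a limit of measures carried by periodic orbits contained in $H$.
\end{mainthm}

We do not settle the conjecture for the remaining classes. For them we obtain one of the two connections which would put the approximating orbits in the class.

\begin{mainthm}\label{t.oneway}
Let $H(p)$ be any homoclinic class of a generic diffeomorphism, and let $\mu$ be a non-periodic ergodic measure supported on it. Then $\mu$ is the limit of the measures of periodic orbits $X_n$ such that either $W^u(O(p))\pitchfork W^s(X_n)\neq\emptyset$ for every $n$, or $W^u(X_n)\pitchfork W^s(O(p))\neq\emptyset$ for every $n$.
\end{mainthm}

The difficulty is that two perturbations compete for the same room. One closes a typical orbit. The other sends $W^u(O(p))$ into the stable manifold of the closed orbit, and it may break that orbit. Our main tool, Proposition \ref{p.closing}, closes an orbit with jumps which are much smaller than the distance from the jump points to the rest of the orbit. Moreover, after each jump this distance decays at most at a small exponential rate. An orbit of $W^u(O(p))$ which meets the closing perturbation therefore lies deep in an empty tube, where it can be steered.

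Several ingredients come from elsewhere. Lemma \ref{l.scaling} replaces Pugh's linear lemma \cite{P}, and its proof is the variational argument behind Forster's isotropic position \cite{F}. Lemma \ref{l.two} is a form of the exchange of directions of Ma\~n\'e and Bochi--Viana \cite{BV}. Smooth approximation is combined with semicontinuity of the class in \cite{YY}. Our uses of hyperbolic times are close to those in \cite{BBG,RH}. Periodic orbits of a non-isolated class which spend a controlled time near a given set were built by Wang \cite{Wa}, under a domination hypothesis.

Section 2 fixes the terminology and Section 3 gathers the tools. The closing result is proved in Section 4. In Section 5 we make the connection and prove Theorem \ref{t.oneway}. Theorems \ref{t.bernoulli} and \ref{t.periodic} are proved in Section 6.

\section{Definitions}

Throughout, $M$ is a closed Riemannian manifold of dimension $d$, and $\diff^1(M)$ carries the $C^1$ topology. A property is \emph{generic} if it holds on a residual set. We fix $\Lambda\geq1$ such that $\|Dg^{\pm1}\|<e^\Lambda$ for all the diffeomorphisms $g$ under consideration. When $g$ is understood, we write $x_n=g^n(x)$ and $y_n=g^n(y)$.

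\subsection{Homoclinic classes}

The \emph{index} of a hyperbolic periodic point $p$ is its stable dimension. We keep the names $p$ and $O(p)$ for the continuations of the point and of its orbit. The \emph{homoclinic class} $H(p,g)$ is the closure of $W^s(O(p))\pitchfork W^u(O(p))$. It is contained in the chain recurrence class $C(p,g)$, which depends upper semicontinuously on $g$. The \emph{period} $\ell(p)$ is the greatest common divisor of the periods of the orbits homoclinically related to $O(p)$. By Lemma \ref{l.period}, for the classes in Theorem \ref{t.bernoulli} it depends only on the class.

Two distinct hyperbolic periodic orbits form a \emph{cycle} if the unstable manifold of each meets the stable manifold of the other.

A compact invariant set is \emph{Lyapunov stable} if it has a basis of forward invariant neighborhoods. It then contains the unstable set of each of its points.

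\subsection{Invariant measures}

Measures are probabilities, with the weak$^*$ topology. The invariant measure on a periodic orbit $X$ is $\mu_X$. A measure is \emph{Bernoulli} if it is isomorphic to a Bernoulli shift, with arbitrary weights. The Lyapunov exponents of an ergodic measure $\mu$ are $\chi_1(\mu)\leq\dots\leq\chi_d(\mu)$, and $j(\mu)$ is the number of non-positive ones. If $j(\mu)=0$, then $\mu$ is carried by a periodic source.

\subsection{Domination}

Write $\conorm(A)=\|A^{-1}\|^{-1}$. An invariant splitting $E\oplus F$ over an invariant set is \emph{$N$-dominated}, of \emph{index} $\dim E$, if $\|Dg^N|_{E}\|\leq\frac12\conorm(Dg^N|_{F})$ at every point. We then put
$$a^E=\tfrac1N\log\|Dg^N|_E\|,\qquad a^F=\tfrac1N\log\conorm(Dg^N|_F).$$
The pairs $(g,x)$ for which the orbit of $x$ has an $N$-dominated splitting of a given index form a closed set, on which $E$ and $F$ are continuous. Domination over a compact set extends to nearby orbits of nearby maps. We use the cones
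$$\SC^E(\omega)=\{|v^F|\leq\omega|v^E|\},\qquad \SC^F(\omega)=\{|v^E|\leq\omega|v^F|\}.$$

\section{Tools}

\subsection{Perturbations}

If $d(x,y)\leq ar$, with $a$ and $r$ small, there is a diffeomorphism which is $O(a)$-close to the identity, is supported in $B(y,r)$, is a translation on $B(y,r/2)$ in an exponential chart, and sends $x$ to $y$. We call it an \emph{elementary perturbation}. By Franks' lemma, a change of size $a$ in the derivative along a finite piece of orbit is realized by a perturbation of size $O(a)$, supported arbitrarily near that piece.

We use Hayashi's connecting lemma \cite{H} in the uniform form of Wen \cite{We}. For the last assertion see also \cite{C1,Wa}.

\begin{theorem}\label{t.wen}
For every neighborhood $\SU$ of $f$ there are a neighborhood $\SU'\subset\SU$ of $f$ and numbers $\varrho>1$, $r_*>0$, $N_*\in\N$ with the following property. Let $g\in\SU'$, and let $B=B(z,r)$, $r<r_*$, be such that $B,\dots,g^{N_*-1}(B)$ are pairwise disjoint. Call $\Delta$ their union. Let $x,y\notin\Delta$ and $n,k\geq1$ satisfy $g^n(x),g^{-k}(y)\in B(z,r/\varrho)$. Then some $g'\in\SU$, equal to $g$ outside $\Delta$, has an orbit segment from $x$ to $y$. This segment lies in $\{x,\dots,g^n(x)\}\cup\Delta\cup\{g^{-k}(y),\dots,y\}$.
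\end{theorem}

We need two consequences.

\begin{lemma}\label{l.sparse}
For every neighborhood $\SU$ of $f$ there are $\eta_1>0$ and a neighborhood $\SU_1\subset\SU$ of $f$ with the following property. Let $O\neq X$ be hyperbolic periodic orbits of $g\in\SU_1$. Let $(z_n)_{n\geq0}$ start in $W^u(O)$ and converge to $X$. Let $I\ni1$ be a finite set of positive integers such that $z_n=g(z_{n-1})$ for $n\notin I$. Assume that for each $n\in I$ there is $0<r_n\leq\eta_1$ such that
\begin{itemize}
\item $d(g(z_{n-1}),z_n)\leq\eta_1r_n$;
\item $B(z_n,r_n)$ contains no point of $O\cup X$ and no $z_k$ with $k\geq1$, $k\neq n$.
\end{itemize}
Then $W^u(O)$ meets $W^s(X)$ for some map in $\SU$ which equals $g$ near $O\cup X$.
\end{lemma}

\begin{proof}
Take the constants of Theorem \ref{t.wen} and put $a=e^{-\Lambda N_*}/(10\varrho)$. The closed balls $b_n=\overline B(z_n,ar_n)$, $n\in I$, are disjoint. Elementary perturbations in them give a map $\tilde g=h\circ g$ for which $(z_n)_{n\geq1}$ is an orbit. It lies in $\SU'$ if $\eta_1$ and $\SU_1$ are small.

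The $g$-orbit of $z_0$ comes from $O$ and meets $b_1$. Following it until it first meets one of the balls, we see that $W^u(O,\tilde g)$ meets some $b_n$. The first $N_*$ iterates of $B(z_n,2\varrho ar_n)$ are disjoint, because $d(z_n,z_{n+i})\geq r_n$ for $i\geq1$. Their closures miss $O\cup X$. Apply Theorem \ref{t.wen} to a point of that unstable orbit very close to $O$, and to $z_k$ with $k$ very large.
\end{proof}

\begin{lemma}\label{l.push}
Let $O\neq O'$ be hyperbolic periodic orbits of $g$. Suppose that $g_k\to g$ and $d(W^s(O',g_k),O)\to0$. Let $K$ be a compact set disjoint from $W^u(O,g)\setminus O$. Then, along a subsequence, there are $g_k'\to g$ such that $W^u(O,g_k')$ meets $W^s(O',g_k')$, and $g_k'=g_k$ on a fixed neighborhood of $K\cup O\cup O'$.
\end{lemma}

\begin{proof}
Take orbits in $W^s(O',g_k)$ which pass closer and closer to $O$. Along a subsequence, they leave a fixed small neighborhood of $O$ at points converging to some $w\in W^u_{loc}(O,g)\setminus O$. The point $w$ is also a limit of points of $W^u_{loc}(O,g_k)$. It is not periodic and its orbit misses $K\cup O\cup O'$. So Theorem \ref{t.wen}, for any neighborhood of $g$, applies in a small ball around $w$ when $k$ is large. Its support is at positive distance from $K\cup O\cup O'$, uniformly in $k$. This gives the conclusion within each prescribed neighborhood of $g$, which is the sense in which we use it: the neighborhood of $K\cup O\cup O'$ is fixed once the size of the perturbation is.
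\end{proof}

The next statement combines Gourmelon's version of Franks' lemma \cite{G} with the paths of cocycles of \cite{BB}.

\begin{theorem}\label{t.real}
For every neighborhood $\SU$ of $f$ the following holds if $g$ is close to $f$ and $X$ is a hyperbolic periodic orbit of $g$ of large period. There is a perturbation in $\SU$, supported arbitrarily near $X$, which keeps $X$ and its index and makes its eigenvalues real with distinct moduli. Finitely many given points of $W^s(X)$ and $W^u(X)$ can be kept in these manifolds.
\end{theorem}

\begin{theorem}[\cite{BCDG}]\label{t.bcdg}
Let $p$ have index $i\geq2$. Suppose that $H(p,f)$ is non-trivial and has no dominated splitting of index $i-1$. Suppose also that for every $\delta>0$ some orbit homoclinically related to $O(p)$ has $\chi_i>-\delta$. Then an arbitrarily small perturbation of $f$ has a robust heterodimensional cycle between a transitive hyperbolic set containing $p$ and one of index $i-1$.
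\end{theorem}

\subsection{Estimates under domination}

\begin{lemma}\label{l.cones}
Given $N\in\N$, $\gamma,\lambda>0$ and $0<\omega<1/4$, there are $\eta_0,C>0$ with the following property. Let $(A_n)_{n\in\Z}$ be linear maps of $\R^d$ with $\|A_n^{\pm1}\|\leq e^\Lambda$, which preserve splittings $E_n\oplus F_n$. Write $A_n^N=A_{n+N-1}\cdots A_n$, and assume that
$$\conorm(A_n^N|_{F_n})=e^{Na_n},\qquad \|A_n^N|_{E_n}\|\leq e^{N(a_n-\gamma)}.$$
Let $\psi_n:\R^d\to\R^d$ satisfy $\Lip(\psi_n-A_n)\leq\eta_0$, and let $(\xi_n)_{k\leq n\leq k'}$ be the difference of two orbits of $(\psi_n)$.
\begin{itemize}
\item[(a)] If $\xi_{k'}\in E_{k'}$, then $\xi_n\in\SC^E(\omega)$ and $|\xi_n|\leq C|\xi_k|\exp\sum_{i=k}^{n-1}(a_i-\gamma+\lambda/4)$ for all $n$.
\item[(b)] If $\xi_k\notin\SC^E(\omega)$, then $|\xi_n|\geq C^{-1}|\xi_k|\exp\sum_{i=k}^{n-1}(a_i-\lambda/4)$ for all $n$. If $\xi_k\in F_k$, then $\xi_n\in\SC^F(\omega)$ for all $n$.
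\item[(c)] The graph of any $1$-Lipschitz map $F_k\to E_k$ contains a point whose orbit is in $E_{k'}$ at time $k'$.
\end{itemize}
\end{lemma}

\begin{proof}
The angles between the bundles are bounded below, and $A_n^N$ contracts the ratio $|v^E|/|v^F|$ by $e^{-\gamma N}$. Fix $\omega'<\omega$ and take $\eta_0$ small. Then a difference starting in $F$ stays in $\SC^F(\omega')$, and one ending in $E$ was always in $\SC^E(\omega')$. One starting outside $\SC^E(\omega)$ stays in $\SC^F(\omega')$ after a bounded time.

If $\omega'$ is small, $N$ steps multiply lengths by at least $e^{N(a_n-\lambda/4)}$ in $\SC^F(\omega')$, and by at most $e^{N(a_n-\gamma+\lambda/4)}$ in $\SC^E(\omega')$. Multiply these estimates along each residue class modulo $N$ and take the geometric mean. This gives (a) and (b). Finally, the image of the graph in (c) projects to $F_{k'}$ by a bi-Lipschitz map, which is onto by invariance of domain.
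\end{proof}

We also use the following standard consequence of the plaque family theorem, see \cite{HPS} and \cite[Section 8]{ABC}.

\begin{remark}\label{r.discs}
Fix $f$, $N$, $\lambda>0$ and $C$. Let $g$ be close to $f$, and let the $g$-orbit of $x$ have an $N$-dominated splitting with $\sum_{i=1}^na^F(x_{-i})\geq\lambda n-C$ for all $n\geq1$. Then the unstable set of $x$ contains a disc of uniform radius, which is a $\frac1{10}$-Lipschitz graph over $F(x)$ in the exponential chart. The symmetric statement holds for $E$.
\end{remark}

\subsection{Generic results}\label{ss.generic}

A generic $f$ has the following properties.

\begin{itemize}
\item[(G1)] Every periodic point $p$ is hyperbolic, $H(p,f)=C(p,f)$ \cite{BC}, and $\overline{W^u(O(p))}$ is Lyapunov stable \cite{CMP}.
\item[(G2)] The closure of the set of periodic measures of a homoclinic class is convex \cite{ABC,ABCDW}. If $H(p,f)$ is non-trivial, some orbit homoclinically related to $O(p)$ has real eigenvalues with distinct moduli \cite{ABCDW}.
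\item[(G3)] Given in advance countably many open subsets of $\diff^1(M)$, the map $f$ lies on the boundary of none of them.
\item[(G4)] Given in advance countably many upper semicontinuous maps, with values in the compact subsets of compact metric spaces, each of them is continuous at $f$.
\end{itemize}

Properties (G3) and (G4) follow from Baire's theorem. They apply to objects defined by continuations of periodic points, since countably many continuations account for all hyperbolic periodic points. Neighborhoods of measures and of compact sets are always taken in countable bases.

The next lemma lets us work with a smooth map.

\begin{lemma}\label{l.smooth}
Let $f$ be generic and let $\mu$ be an ergodic measure on $H(p,f)$. There are $C^\infty$ diffeomorphisms $g_k\to f$, with only hyperbolic periodic orbits, and ergodic measures $\nu_k$ on $C(p,g_k)$, such that $\nu_k\to\mu$ and $\chi_i(\nu_k)\to\chi_i(\mu)$ for every $i$. Moreover, for each $x\in\supp\nu_k$ there are maps $g'$ arbitrarily close to $g_k$ for which $W^u(O(p),g')$ passes arbitrarily close to $x$.
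\end{lemma}

\begin{proof}
The functions $L_i(g,\nu)=\inf_n\frac1n\int\log\|\wedge^iDg^n\|\,d\nu$ are upper semicontinuous. Apply (G4) to the set of all $(\nu,t_1,\dots,t_d)$ such that $\nu$ is an invariant measure on $C(p,g)$ and $-d\Lambda\leq t_i\leq L_i(g,\nu)$. Thus every $g$ close to $f$ has a measure on $C(p,g)$ which is close to $\mu$, with $L_i$ almost as large as $L_i(f,\mu)$.

Take smooth Kupka--Smale maps $g_k\to f$. Approximate each $g_k$ by maps satisfying (G1), take such measures for them, and let $\bar\nu_k$ be a limit. Then $\bar\nu_k\to\mu$ and $L_i(g_k,\bar\nu_k)\to L_i(f,\mu)$. The support of $\bar\nu_k$ lies in $C(p,g_k)$, and its points have the last property in the statement.

Since $\mu$ is extremal, the ergodic decompositions of the $\bar\nu_k$ converge to the Dirac mass at $\mu$. The functions $L_i$ are bounded and upper semicontinuous, and they average over ergodic components. Hence they converge in probability to $L_i(f,\mu)$. We let $\nu_k$ be a suitable component.
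\end{proof}

\section{Closing with Separation}

In this section $g$ is a $C^2$ diffeomorphism and $\nu$ is a non-periodic ergodic measure. We fix numbers $\eps,\lambda,\beta,\beta'\in(0,1)$, a compact set $U$ with $\nu(U)>1-\beta$, and a continuous function $\phi:M\to\R$ with $\int\phi\,d\nu>0$.

\begin{definition}
Let $(X_n)_{n\in\Z}$ be a $\tau$-periodic sequence in $M$, let $m\in\Z$ and let $s>0$. An index $n\in[m,m+\tau)$ is \emph{$(m,s)$-free} if
$$d(X_n,X_k)\geq s\,e^{-\eps(\min(n,k)-m)}\quad\text{for every } k\in[m,m+\tau),\ k\neq n.$$
\end{definition}

\begin{proposition}\label{p.closing}
For $x$ in a set of positive measure there is $C>0$ with the following property. For every $\theta>0$ there are $\tau\geq1/\theta$, a $\tau$-periodic sequence $(X_n)$, a set of integers $J\subset[0,\tau)$ containing $0$, and numbers $s_m\in(0,\theta)$, $m\in J$, such that:
\begin{itemize}
\item[(C1)] $d(X_n,x_n)\leq\theta$ for $0\leq n\leq\tau$. If $n\notin J+\tau\Z$, then $X_n=g(X_{n-1})$. If $m\in J$, then $d(g(X_{m-1}),X_m)\leq\theta^2s_m$. For some $m\in J$, the point $X_m$ is in $\supp\nu$.
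\item[(C2)] For $m\in J$ and $n\leq\tau$, at most $2\beta n+C$ indices $i\in[m,m+n)$ satisfy $d(X_i,U)>\theta$.
\item[(C3)] For $m\in J$, every index in $[m,m+\tau)$ is $(m,4s_m)$-free.
\item[(C4)] One of the following two cases holds.

\emph{Deep case.} There is $i\in[0,\tau)$ such that $\sum_{k=n}^{i-1}\phi(x_k)\geq0$ for all $n<i$, $\sum_{k=i}^{n-1}\phi(x_k)\leq0$ for $i<n\leq\tau$, and $\exp\sum_{k=i}^{\tau-1}\phi(x_k)\leq\theta s_0$.

\emph{Shallow case.} For each $m\in J$, the numbers
$$D_n=s_m\exp\Big(-\sum_{k=n}^{m+\tau-1}(\phi(X_k)+\lambda/2)\Big),\qquad m\leq n\leq m+\tau,$$
are at most $\theta$. If $X'$ is $\tau$-periodic and $d(X'_n,X_n)\leq D_n$ on $[m,m+\tau)$, then for every $n\leq\tau$ at most $\beta'n$ indices in $[m,m+n)$ fail to be $(m,s_m)$-free for $X'$.
\end{itemize}
\end{proposition}

We start with two lemmas. The first finds points whose closest return is almost as close as those of their iterates. It is essential that the bound does not depend on $u$.

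\begin{lemma}\label{l.peaks}
For $0<\kappa<1$ there is $p_0=p_0(\kappa,\Lambda)>0$ with the following property. If $u\geq1$ is measurable and $|u\circ g-u|\leq\Lambda$ almost everywhere, then the set
$$\{x:\ u(x_n)\leq(1+\kappa)u(x)+\kappa|n|\text{ for all }n\in\Z\}$$
has measure at least $p_0$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem and recurrence, $u(x_n)=o(|n|)$ for almost every $x$. Let $n$ maximize $u(x_n)-\kappa|n|$, and put $y=x_n$. Then $|n|\leq u(y)/\kappa$, and $u(y_i)\leq u(y)+\kappa|i|$ for all $i$.

Put $a=\kappa/(3\Lambda)$. For $0\leq i\leq au(y)$ we have $u(y)+\kappa i\leq(1+\kappa)(u(y)-\Lambda i)\leq(1+\kappa)u(y_i)$, so $y_i$ belongs to our set. Therefore the orbit of $x$ spends in this set a proportion at least $a\kappa/5$ of the times in $[-2u(y)/\kappa,2u(y)/\kappa]$. The maximal ergodic inequality concludes the proof.
\end{proof}

\begin{lemma}\label{l.scaling}
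Given positive definite quadratic forms $P_1,\dots,P_N$ on $\R^d$, there are $r_1,\dots,r_N>0$ such that $G_0=\frac dN\sum_m r_m^2P_m$ satisfies $r_m^2P_m\leq G_0$ for every $m$.
\end{lemma}

\begin{proof}
The function $\log\det\sum e^{t_m}P_m$ is at least $d\max t_m$ minus a constant. So it has a minimum on the hyperplane $\sum t_m=0$. Let $G_0=\sum e^{t_m}P_m$ at this minimum. The partial derivatives $e^{t_m}\operatorname{tr}(G_0^{-1}P_m)$ are equal and add up to $d$. Hence $e^{t_m}P_m\leq\frac dNG_0$, and we take $r_m^2=\frac Nde^{t_m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.closing}]
Put $h(t)=-\log d(x,x_t)$. The function $x\mapsto\limsup_t h(t)/t$ is invariant, hence almost everywhere constant.

\smallskip
\emph{Step 0: very fast recurrence.} Suppose that this constant is infinite. Take a typical $x$, and a large $\tau$ such that $h(\tau)/\tau>h(t)/t$ for $0<t<\tau$. Then $h(\tau)/\tau$ is large too. Let $A=\Lambda+\|\phi\|_\infty+2$.

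We claim that $h(t)\leq h(\tau)-A\tau$ for $0<t<\tau$. Otherwise $d(x_t,x_\tau)\leq2e^{A\tau-h(\tau)}$, so both $h(t)$ and $h(\tau-t)$ are at least $h(\tau)-(A+\Lambda+1)\tau$. One of $t$ and $\tau-t$ is at most $\tau/2$, and it contradicts the choice of $\tau$.

Thus the points $X_n=x_n$, $0\leq n<\tau$, are $e^{(A-\Lambda)\tau-h(\tau)}$-separated. Take $J=\{0\}$ and $s_0=e^{\tau-h(\tau)}$. The only jump has size $e^{-\tau}s_0$, and each $D_n$ is at most $e^{-\tau}$ times the separation. So (C1), (C3) and the shallow case hold, while (C2) follows from Birkhoff's theorem.

\smallskip
From now on we fix $K>\Lambda$ larger than that constant. We take $c>0$ small in terms of $K,\eps,\lambda,\beta'$ and $\|\phi\|_\infty$, and then $\kappa>0$ much smaller than $c\eps$. We call the numbers $\sigma=(1+\kappa)^i$, $i\in\N$, \emph{levels}, and we write $\delta=e^{-\sigma}$. All estimates are meant for large levels.

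\smallskip
\emph{Step 1: a family of norms.} For a covector $\zeta$ at $y$ put $\zeta_n=\zeta\circ(Dg^n(y))^{-1}$. Let $\Gamma_0$ be the set of $y\in\supp\nu$ such that
\begin{gather}
d(y,y_t)\geq C_0^{-1}e^{-Kt},\qquad \#\{0\leq i<t:\ y_i\notin U\}\leq\beta t+C_0\qquad(t\geq1),\label{e.block}\\
|\zeta_n|\leq C_0e^{\eps n/4}|\zeta_0|^{1-n/k}|\zeta_k|^{n/k}\qquad(\zeta\in T_y^*M,\ 0\leq n\leq k,\ k\geq1).\label{e.convex}
\end{gather}
Almost every $y$ satisfies these for some $C_0$. For \eqref{e.convex}, decompose $\zeta$ along the Oseledets splitting. Each component grows at its exponential rate and the projections at time $k$ are bounded, up to factors $Ce^{\eps k/12}$. The errors at time $k$ enter only to the power $n/k$.

Let $\Gamma\subset\Gamma_0$ consist of the points which visit $\Gamma_0$ at least $n$ times during $[1,2n]$, for all $n\geq n_0$. We choose $C_0$ and $n_0$ so that $\nu(\Gamma)>1-p_0$.

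Fix $y\in\Gamma$ and a level $\sigma$. Put $N=\lceil\sqrt\sigma\,\rceil$. Choose a set $J_y\subset[1,2N]$ of $N$ visit times to $\Gamma_0$, and one more visit time $q\in[c\sigma,3c\sigma]$. Apply Lemma \ref{l.scaling} to the forms $P_m(\zeta)=|\zeta_m|^2$, $m\in J_y$, and rescale so that the least eigenvalue of $G_0$ is $\delta^2$. Then $r_m\leq\delta e^{2\Lambda N}$. Put
$$r_0=\delta,\qquad b=\delta e^{-\eps q/4},\qquad G=G_0+b^2P_q,$$
and let $\|\cdot\|_y$ be the Euclidean norm on $T_yM$ dual to $G$. We have
\begin{equation}\label{e.norm}
\delta\|v\|_y\leq|v|\leq\delta e^{2\Lambda q}\|v\|_y.
\end{equation}
For $m\in J_y\cup\{0\}$ we have $|\zeta_m|\leq\sqrt{G(\zeta)}/r_m$ and $|\zeta_q|\leq\sqrt{G(\zeta)}/b$. Also $r_m/b\leq e^{\eps(q-m)/2}$. Write $B_n=Dg^n(y)$. Then \eqref{e.convex} at $y_m$ and duality give
\begin{equation}\label{e.inradius}
\|B_n^{-1}w\|_y\leq C_0e^{3\eps(n-m)/4}\,|w|/r_m\qquad(m\leq n\leq q,\ w\in T_{y_n}M).
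\end{equation}

\smallskip
\emph{Step 2: typical returns.} Define
$$\Phi(z)=\max_{i\geq0}\Big(-\sum_{k=1}^i\phi(g^{-k}(z))\Big).$$
The maximum exists almost everywhere. For each level choose a maximal $\sqrt\delta$-separated subset of $\Gamma$. To each $x\in\Gamma$ assign, measurably, a point $y$ of this subset within distance $\sqrt\delta$. Put $v_t=\exp_y^{-1}(x_t)-\exp_y^{-1}(x)$, with $\|v_t\|_y=\infty$ if $x_t$ is outside the chart. Let $t_*$ be the first $t\geq1$ with $\|v_t\|_y\leq2$. Call $t\in[1,t_*]$ a \emph{close time} if $\|v_t\|_y\leq3$.

We claim that for almost every $x\in\Gamma$ and all large levels,
\begin{equation}\label{e.bc}
\text{there are at most $\sigma^{1/4}$ close times, and none of them has }\Phi(x_t)\in[c\sigma,10\sigma].
\end{equation}
To see this, tile each $T_yM$ by cubes of $\|\cdot\|_y$-diameter $1$, and keep those which meet the ball of radius $\sqrt\delta$. View each cube $Q$, and its $3$-neighborhood $Q^*$, in $M$. By \eqref{e.norm}, $Q^*\subset B(y,2\sqrt\delta)$. So the sets $Q^*$, over all $y$ and $Q$, overlap with multiplicity bounded by a constant $C_d$.

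A point $x$ does not return to its own cube before time $t_*$. By Kac's formula, the integral over $Q$ of the number of visits to a set $Z\cap Q^*$ up to the first return is at most $\nu(Z\cap Q^*)$. Hence the integral over $\Gamma$ of the number of close times with $x_t\in Z$ is at most $C_d\nu(Z)$. So \eqref{e.bc} fails on a set of measure at most
$$C_d\,\sigma^{-1/4}+C_d\,\nu\{c\sigma\leq\Phi\leq10\sigma\}.$$
The levels form a geometric sequence, so this is summable. The claim follows from the Borel--Cantelli lemma.

\smallskip
\emph{Step 3: choice of $x$ and $\tau$.} Apply Lemma \ref{l.peaks} to $u_T(x)=\max\{1,h(1),\dots,h(T)\}$. The points which satisfy its inequality for infinitely many $T$ form a set of measure at least $p_0$. Fix a typical such $x\in\Gamma$. Take one of these $T$, very large, and the level with $\sigma\leq u_T(x)<(1+\kappa)\sigma$. By recurrence, $\sigma\to\infty$ as $T\to\infty$. We have $t_*\leq T$ by \eqref{e.norm}, and
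\begin{equation}\label{e.tube}
d(x_n,x_k)\geq\delta e^{-3\kappa\sigma-\kappa n}\qquad(0\leq n<k\leq T).
\end{equation}

Put $\alpha=\sigma^{-1/4}/4$. By \eqref{e.bc}, some interval $(R,R+\alpha]\subset[2,3]$ contains no $\|v_t\|_y$ with $t\leq t_*$. Let $\tau\leq t_*$ be the first positive time with $\|v_\tau\|_y\leq R$. Then
\begin{equation}\label{e.gap}
\|v_t\|_y>R+\alpha\qquad(0<t<\tau).
\end{equation}
By \eqref{e.block} and \eqref{e.norm}, $\tau\geq\sigma/(2K)$.

\smallskip
\emph{Step 4: the periodic sequence.} We view quadratic forms on $T_y^*M$ as maps to $T_yM$, and write $v_\tau=G\zeta$. Put $v^m=\frac dNr_m^2P_m\zeta$ for $m\in J_y$, and $v^q=b^2P_q\zeta$. Since $G(\zeta)\leq9$,
$$|B_mv^m|=\tfrac dNr_m^2|\zeta_m|\leq3dr_m/N,\qquad |B_qv^q|\leq3b.$$
For $0\leq n<q$, the tail $w_n=\sum_{m>n}v^m$ is the image of $\zeta$ under a non-negative form bounded by $G$. By the Cauchy--Schwarz inequality, $\|w_n\|_y\leq\|v_\tau\|_y\leq R$.

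Put $X_0=x_\tau$. For $0<n<q$ let $X_n$ be $g(X_{n-1})$, translated by $-B_nv^n$ in the chart $\exp_{y_n}$ if $n\in J_y$. Put $X_n=x_n$ for $q\leq n\leq\tau$, and extend periodically.

Up to time $q$, the points involved are within $\sqrt\delta\,e^{O(\Lambda q)}$ of $y_n$ and within $\delta e^{O(\Lambda q)}$ of one another. Since $g$ is $C^2$ and $c$ is small, their differences evolve linearly, forwards and backwards, up to an error $O(\delta^{5/4})$. Thus, in the charts,
\begin{equation}\label{e.linear}
X_n-x_n=B_nw_n+O(\delta^{5/4})\quad(0\leq n<q),\qquad g(X_{q-1})-x_q=O(b).
\end{equation}
Define
$$J=\{0,q\}\cup J_y,\qquad s_0=\delta^2,\qquad s_q=\delta e^{-5\kappa\sigma},\qquad s_m=\frac{\alpha r_m}{20C_0}\quad(m\in J_y).$$
The ratio of the jump at $m$ to $s_m$ is zero for $m=0$, is $O(\sigma^{-1/4})$ for $m\in J_y$, and is $O(e^{5\kappa\sigma-\eps q/4})$ for $m=q$. Since $X_q\in\supp\nu$, we get (C1). Property (C2) follows from \eqref{e.block}, applied at $y_m$ if $n\leq q$ and at $x$ if $n>q$.

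\smallskip
\emph{Step 5: separation.} Put $n_*=\sigma/(20K)$. For $|n|\leq n_*$, the points $x_n$ are $\delta^{1/5}$-separated by \eqref{e.block}, and $d(X_n,x_n)\leq\sqrt\delta$. So
\begin{equation}\label{e.far}
d(X_n,X_k)\geq\delta^{1/4}\qquad(|n|,|k|\leq n_*,\ n\neq k).
\end{equation}
Next, for $m\in J_y\cup\{0\}$,
\begin{equation}\label{e.window}
d(X_n,X_k)\geq\frac{\alpha r_m}{5C_0}\,e^{-3\eps(n-m)/4}\qquad(m\leq n<q\leq k<\tau).
\end{equation}
Indeed, otherwise we iterate $X_k=x_k$ backwards $n$ times. By \eqref{e.inradius} and \eqref{e.linear} we get $\|v_{k-n}\|_y\leq R+2\alpha/5+o(\alpha)$, which contradicts \eqref{e.gap}.

Together, \eqref{e.tube}, \eqref{e.far} and the case $m=0$ of \eqref{e.window} give
\begin{equation}\label{e.crude}
d(X_n,X_k)\geq\delta e^{-q-\kappa n}\qquad(0\leq n<k<n+\tau).
\end{equation}
Now let $m\in J$ and $m\leq n<k<m+\tau$. Since $s_m\leq\delta e^{2\Lambda N}$, the inequality in (C3) follows from \eqref{e.crude} if $m=0$ or $n\geq6q/\eps$. Otherwise $n\leq n_*$. We then use \eqref{e.far} if $k\notin[q,\tau)$, and \eqref{e.window} if $n<q\leq k<\tau$. If $q\leq n<k<\tau$, then \eqref{e.tube} bounds the distance below by $\delta e^{-4\kappa\sigma}\geq4s_me^{-\eps(q-m)}$. This proves (C3).

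\smallskip
\emph{Step 6: the dichotomy.} By \eqref{e.bc}, either $\Phi(x_\tau)>10\sigma$ or $\Phi(x_\tau)<c\sigma$.

In the first case, let the maximum defining $\Phi(x_\tau)$ be attained by the sum which starts at $x_i$, $i<\tau$. If $i<0$, then $\Phi(x_\tau)\leq\Phi(x)-\sum_{k=0}^{\tau-1}\phi(x_k)$, which is bounded above. So $i\geq0$, and maximality gives the inequalities of the deep case.

In the second case, fix $m\in J$. Since $X_k=x_k$ for $q\leq k\leq\tau$,
$$D_n\leq\delta\exp\big(C_1c\sigma-\tfrac\lambda2(m+\tau-n)\big)\leq\sqrt\delta,$$
where $C_1$ depends only on $\|\phi\|_\infty$. Let $\rho_n=\max\{4s_me^{-\eps(n-m)},\delta e^{-q-\kappa n}\}$. This sequence decreases, and $d(X_n,X_k)\geq\rho_n$ for $m\leq n<k<m+\tau$. Call $n$ \emph{early} if $n-m\leq(1-\beta'/3)\tau$. Since $\sigma\leq2K\tau$ and $c,\kappa$ are small, early indices have $D_n\leq\rho_{m+\tau}/8$.

Let $X'$ be as in (C4), and let $n$ be an early index which is not free. There is $k$ with $d(X'_n,X'_k)<\rho_{\min(n,k)}/4$, so $D_k>\rho_{\min(n,k)}/2$. Hence $k$ is not early, $k>n$, and
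\begin{equation}\label{e.late}
m+\tau-k\leq\tfrac2\lambda\big((C_1+7)c\sigma+\kappa(n-m)\big).
\end{equation}
The same $k$ cannot serve two early indices $n<n'$, because $d(X'_n,X'_{n'})\geq3\rho_n/4$.

If $n-m\leq n_*/2$, then \eqref{e.late} gives $|k-\tau|\leq n_*$, contradicting \eqref{e.far}. So all these indices are free. For $t\geq n_*/2$, inequality \eqref{e.late} shows that at most $\beta't/3$ early indices in $[m,m+t)$ are not free. Finally, at most $2\beta't/3$ indices in $[m,m+t)$ are not early, for any $t\leq\tau$. This proves the shallow case.
\end{proof}

\section{Connecting a Saddle to the Closed Orbit}

Theorem \ref{t.oneway} is a consequence of the following result.

\begin{theorem}\label{t.connect}
Let $f$ be generic and let $\mu$ be a non-periodic ergodic measure on $H(p,f)$. For all neighborhoods $\SU$ of $f$ and $\SV$ of $\mu$, some map in $\SU$ has a hyperbolic periodic orbit $X$ of index $j(\mu)$ such that $\mu_X\in\SV$ and $W^u(O(p))\cap W^s(X)\neq\emptyset$.
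\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.oneway}]
Let $i$ be the index of $p$. If $j(\mu)\geq i$, the intersection given by Theorem \ref{t.connect} can be made transverse. Having a hyperbolic periodic orbit with measure in $\SV$ and with such a transverse intersection is an open condition. By (G3), $f$ satisfies it for every $\SV$.

If $j(\mu)<i$, then $\mu$ has at least $d-i$ non-negative exponents, and the same argument applies to $f^{-1}$.
\end{proof}

The rest of the section proves Theorem \ref{t.connect}.

\subsection{Steering vectors}

An \emph{$\eta$-path} for linear maps $A_n$ is a sequence of non-zero vectors with $|v_{n+1}-A_nv_n|\leq\eta|A_nv_n|$.

\begin{lemma}\label{l.two}
For $0<\eta<1$ there is $N_0\geq4/\eta^2$ with the following property. Let $\|A_n^{\pm1}\|\leq e^\Lambda$ and $m\geq N_0$. If two non-zero orbits $(v_n)$ and $(u_n)$ satisfy $|u_m|/|u_0|\geq e^{-\eta^2m/4}|v_m|/|v_0|$, then an $\eta$-path joins $v_0$ to a multiple of $u_m$.
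\end{lemma}

\begin{proof}
If the sine of the angle between $v_n$ and $u_n$ is at most $\eta$ for some $1\leq n\leq m$, project $v_n$ onto $\R u_n$. Otherwise $|v_n+tu_n|\geq\eta t|u_n|$ for these $n$ and all $t>0$. Follow the vectors $v_n+t_nu_n$, where $t_0=0$, $t_1=\eta|v_1|/|u_1|$ and $t_{n+1}=(1+\eta^2)t_n$. We have
$$t_{m-1}|u_m|/|v_m|\geq\eta e^{-2\Lambda}(1+\eta^2)^{m-2}e^{-\eta^2m/4}.$$
For large $m$ this exceeds $1+1/\eta$, so the last vector can be replaced by $t_{m-1}u_m$.
\end{proof}

\begin{lemma}\label{l.steer}
Let $\nu$ be ergodic. For $k=d$ or $\chi_k(\nu)<\chi_{k+1}(\nu)$, let $V_k$ be the sum of the Oseledets spaces of the $k$ lowest exponents. Let $j\leq l$ be two such indices. Assume that $\supp\nu$ has no $N_0$-dominated splitting with index in $[j,l)$. Then for almost every $x$ there is $n(x)$ such that every non-zero vector of $V_l(x)$ starts an $\eta$-path of length $n(x)$ which ends in $V_j$.
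\end{lemma}

\begin{proof}
It suffices to pass from $V_{k'}$ to $V_k$, where $k<k'$ are consecutive such indices in $[j,l]$. Let $W$ be the Oseledets complement of $V_k$. On a set of positive measure there are unit vectors $w\in V_k$ and $u\in W$ with $|Dg^{N_0}w|>\frac12|Dg^{N_0}u|$. Otherwise $V_k\oplus W$ would extend to an $N_0$-dominated splitting over the support.

Let $x_n$ be a late visit to this set. Over $[0,n]$, vectors of $V_{k'}$ grow by at most $e^{n\chi_{k+1}+o(n)}$, and vectors of $W$ grow by at least $e^{n\chi_{k+1}-o(n)}$. So Lemma \ref{l.two} joins any non-zero vector of $V_{k'}(x)$ to a multiple of $u$. It then joins $u$ to a multiple of $Dg^{N_0}w$.
\end{proof}

\subsection{Choice of the constants}

Put $j=j(\mu)\geq1$, and take $\eta_1$ and $\SU_1$ from Lemma \ref{l.sparse}. Below, the constants in $O(\eta)$ depend only on $f$. We fix $\eta$ so small that all these quantities are less than $\eta_1/4$, and that the $O(\eta)$-perturbations of $f$ which we make lie in $\SU_1$. If $j<d$, we also require $\eta<\chi_{j+1}(\mu)$. Put
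$$\eps=\eta/10,\qquad \beta=\eps/(3\Lambda+6).$$

Take $(g_k,\nu_k)$ from Lemma \ref{l.smooth}. Let $l$ be the least index $\geq j$ of an $N_0$-dominated splitting $E\oplus F$ over $\supp\nu_k$. If there is none, put $l=d$ and $E=TM$. We may assume that $l$ does not depend on $k$.

Suppose that $l<d$. Then $\supp\mu$ has an $N_0$-dominated splitting of index $l$, and $\chi_{l+1}(\mu)>0$. Choose a multiple $N$ of $N_0$ for which $\int a^Fd\mu>0$. Put $\gamma=\frac1N\log\frac32$, and fix a positive rational $\lambda<\min\{\gamma/2,\int a^Fd\mu\}$. Let $P(g)$ be the set of $x\in C(p,g)$ whose orbit has an $N$-dominated splitting of index $l$ and satisfies
$$\sum_{i=1}^n(a^F(x_{-i})-\lambda)\geq0\qquad\text{for all }n\geq1.$$
This compact set depends upper semicontinuously on $g$, so it is continuous at $f$ by (G4).

Take $\eta_0\leq\eta$ and $C$ from Lemma \ref{l.cones}, with $\omega=\eta$. Take $\rho>0$ and a neighborhood $\SU_0$ of $f$ so that, in exponential charts, the derivatives of the maps in $\SU_0$ on a ball of radius $\rho$ differ from one another by much less than $\eta_0$. We shrink $\SU_0$ so that the sets $P(g)$, $g\in\SU_0$, are very close to one another, compared with $\rho/C$ and with the radius in Remark \ref{r.discs}. If $l=d$, only the condition on derivatives is needed, with $\eta_0=\eta$.

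Let $\SU_2$ be a neighborhood of $f$ at positive distance from the complement of $\SU_0$. Theorem \ref{t.wen} gives $\SU_2'$, $\varrho$ and $N_*$ for it. Finally, fix $(g,\nu)=(g_k,\nu_k)$ with $k$ so large that $g\in\SU_2'$, $\nu\in\SV$ and $\chi_j(\nu)<\eps/4$. We also require $\chi_{j+1}(\nu)>10\eps$ if $j<d$, and $\int a^Fd\nu>\lambda$ if $l<d$.

\smallskip
Suppose first that $\nu$ is carried by a periodic orbit $X$. It is hyperbolic, and we may assume that $X\neq O(p)$. By Lemma \ref{l.smooth}, and Lemma \ref{l.push} for the inverse maps, an arbitrarily small perturbation makes $W^u(O(p))$ meet $W^s(X)$. Take charts along $X$ in which $W^s_{loc}(X)$ is linear. Compose with the maps $v\mapsto e^{-5\eps b(|v|)}v$, where $b$ is a bump function with very small support, equal to $1$ near $0$. This perturbation has size $O(\eta)$ and makes the index equal to $j$. It preserves $W^s_{loc}(X)$ and does not increase an adapted norm, so the connection persists.

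\smallskip
Assume from now on that $\nu$ is not periodic. By Lemma \ref{l.steer}, every vector of $E$ can be steered into $V_j$. After that we may multiply by $1-\eta$ at each step. So there are $L\geq1/\eps$ and a compact set $U\subset\supp\nu$, with $\nu(U)>1-\beta$, such that
\begin{equation}\label{e.useful}
\begin{gathered}
\text{for $y\in U$, every $v\in E(y)\setminus\{0\}$ starts an $\eta$-path of length $L$}\\
\text{which ends in $E$ with norm at most }e^{-6\eps L}|v|.
\end{gathered}
\end{equation}
Put $\beta'=\beta/(L+1)$. Let $\phi$ be a continuous extension of $a^F-\lambda$ from $\supp\nu$ to $M$. If $l=d$, take $\phi=1$ and $\lambda=1/2$.

Fix a $\nu$-typical point $x$ given by Proposition \ref{p.closing}. Only $\theta$ now varies, and $o(\cdot)$ refers to $\theta\to0$.

Let $(A_n)$ be the $\tau$-periodic sequence given by $Dg(x_0),\dots,Dg(x_{\tau-1})$, where the last map is composed with an almost isometric map $T_{x_\tau}M\to T_xM$ which is $o(1)$-close to parallel transport and matches the splittings. If $l<d$, this sequence satisfies the hypothesis of Lemma \ref{l.cones}, with
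\begin{equation}\label{e.rates}
a_n=\phi(x_n)+\lambda+o(1)=\phi(X_n)+\lambda+o(1)\qquad(0\leq n<\tau).
\end{equation}
Consider a $\tau$-periodic sequence $(Y_n)$ with $d(Y_n,x_n)=o(1)$ for $0\leq n\leq\tau$, which is an $o(1)$-pseudo-orbit of a map in $\SU_0$. Identify $T_{Y_n}M$ with $T_{x_n}M$ by parallel transport. In the charts $\exp_{Y_n}$ the map is given, on balls of radius $\rho$, by maps $\psi_n$ with $\Lip(\psi_n-A_n)\leq\eta_0$. We extend them to the whole space with the same bound.

\subsection{Entering the tube}

\begin{lemma}\label{l.enter}
For small $\theta$ there are a map $\tilde g\in\SU_0$, a periodic orbit $Y=(Y_n)$ of $\tilde g$ of period $\tau$ with $d(Y_n,X_n)=o(1)$, an integer $m$ at bounded distance from $J$, and $s>0$, such that:
\begin{itemize}
\item for $n\leq\tau$, at most $\beta'n$ indices in $[m,m+n)$ fail to be $(m,s)$-free for $Y$;
\item $\exp_{Y_m}(v)\in W^u(O(p),\tilde g)$ for some $v\in\SC^E(2\eta)$ with $0<|v|=o(s)$.
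\end{itemize}
\end{lemma}

\begin{proof}
By (C3), the closed balls $b_m=\overline B(X_m,\theta s_m)$, $m\in J$, are disjoint. They also miss $O(p)$. Otherwise, let $\pi$ be the period of $p$, and let $s_{m'}$ be the largest of the numbers attached to the jump times in $[m,m+2\pi]$. During this interval the sequence would follow $O(p)$ within $O(\theta s_{m'})$, contradicting (C3) at $m'$.

By (C1) and Lemma \ref{l.smooth}, there is $g'$ arbitrarily close to $g$ such that $W^u(O(p),g')$ meets one of the balls. Keep the points $X_m$, $m\in J$, and replace the others by their $g'$-iterates. Since $g'$ is chosen after $\theta$, this changes the sequence as little as we please, and we keep its name. Elementary perturbations in the balls $b_m$ give a map $g_1=h\circ g'$, which is $O(\theta)$-close to $g$ and has $X$ as a periodic orbit.

Follow the unstable orbit until it first meets one of the balls. We obtain $m\in J$ and a point $z\in b_m\cap W^u(O(p),g_1)$ whose negative iterates avoid all the balls.

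Let $n_1>N_*$ be a large integer, independent of $\theta$, to be fixed below. Write $g_1^{-n_1}(z)=\exp_{X_{m-n_1}}(v)$. Then $0<|v|=o(s_m)$. Since $X$ is an orbit of $g_1$, each of the points $X_{m-n_1},\dots,X_m$ is at distance at least $e^{-\Lambda n_1}s_m$ from the other points of $X$.

\smallskip
\emph{Case 1: $v\in\SC^E(\eta)$.} This always holds if $l=d$. Take $\tilde g=g_1$, $Y=X$, the starting index $m-n_1$, and $s=e^{-\Lambda n_1}s_m$. Every index is free.

\smallskip
\emph{Case 2: $l<d$ and the deep case holds.} Make $X$ hyperbolic by a tiny perturbation. Then take a map $\tilde g$ satisfying (G1), so close that every index is $(0,s_0)$-free for the continuation $Y$ of $X$.

The point $x_i$ of (C4) belongs to $P(g)$, so there is $w\in P(\tilde g)$ very close to $Y_i$. By (G1), the unstable disc of $w$ given by Remark \ref{r.discs} lies in $\overline{W^u(O(p),\tilde g)}$. In the chart at $Y_i$, extend this disc to a $1$-Lipschitz graph over $F$. Lemma \ref{l.cones}(c) gives an orbit $(\xi_n)_{i\leq n\leq\tau}$ which starts on the graph and ends in $E$.

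Since $\xi_i\in\SC^E(\eta)$, its norm is $O(d(w,Y_i))$, so $\xi_i$ lies on the disc. By Lemma \ref{l.cones}(a), \eqref{e.rates} and $\lambda<\gamma/2$,
$$|\xi_n|\leq C|\xi_i|\exp\sum_{k=i}^{n-1}\phi(x_k).$$
So $|\xi_n|<\rho$ throughout, the orbit is a true orbit of $\tilde g$, and $|\xi_\tau|=o(s_0)$.

If $\xi_\tau\neq0$, we approximate $\exp_{Y_0}(\xi_\tau)$ by a point of $W^u(O(p),\tilde g)$, and take $m=0$ and $s=s_0$. If $\xi_\tau=0$, then $\overline{W^u(O(p),\tilde g)}$ contains $Y$, and hence an orbit in $W^s_{loc}(Y)\setminus Y$. This orbit lies in $\SC^E(\eta)$ by Lemma \ref{l.cones}(b), and we use one of its points instead.

\smallskip
\emph{Case 3: $v\notin\SC^E(\eta)$ and the shallow case holds.} Here we send the unstable orbit onto $X$, which breaks $X$, and we then find another periodic orbit beside it. The constants $C'$ below depend neither on $\theta$ nor on $n_1$.

Put $k_0=m+\tau-n_1$ and $k_1=k_0+N_*$. By Lemma \ref{l.cones}(b) and \eqref{e.rates},
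$$|v|\leq C'\theta D_{k_0}.$$
Apply Theorem \ref{t.wen} to $g_1$ in the ball $B(X_{k_0},2\varrho|v|)$, joining a remote negative iterate of $z$ to $X_m$. For small $\theta$ the iterates of this ball are disjoint. Their union misses $b_m$ and a neighborhood of $O(p)$, and it meets $X$ only at the indices in $[k_0,k_1)$. We get $g_2\in\SU_2$ with $X_m\in W^u(O(p),g_2)$. By the last assertion of Theorem \ref{t.wen}, the negative $g_2$-iterates of $X_m$ avoid $b_m$.

Let $\psi_n$, $m\leq n<m+\tau$, represent $g_2$ in the charts along $X$. Then $\psi_n(0)=0$ for $n\notin[k_0,k_1)$, and $|\psi_n(0)|\leq C'|v|$ otherwise. Let $(o_n)$ be the orbit with $o_m=0$. Lemma \ref{l.cones}(c) gives an orbit $(\xi_n)$ with $\xi_m\in F$ and $\xi_{m+\tau}\in E$. We have
$$\xi_{k_1}-o_{k_1}\in\SC^F(\eta),\qquad \xi_{k_1}\in\SC^E(\eta),\qquad |o_{k_1}|\leq C'|v|.$$
Hence $|\xi_n|\leq C'|v|$ for $k_0\leq n\leq k_1$. Parts (b) and (a) of Lemma \ref{l.cones} now give
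$$|\xi_n|\leq C'\theta D_n\quad(n\leq k_0),\qquad |\xi_n|\leq C'\theta e^{-\gamma(n-k_0)/2}D_n\quad(n\geq k_0).$$

So the points $Y_n=\exp_{X_n}(\xi_n)$, $m\leq n<m+\tau$, form an orbit segment of $g_2$, to which (C4) applies. In particular $m$ is free, so $Y_m$ is the only one of these points in $b_m$. Moreover $|\xi_{m+\tau}|\leq C'e^{-\gamma n_1/2}\theta s_m$, and $|\xi_m|=o(\theta s_m)$ because $\int\phi\,d\nu>0$.

Let $h_2$ be an elementary perturbation in $b_m$ which translates by $\xi_m-\xi_{m+\tau}$ near the center. If $n_1$ is large, then $\tilde g=h_2\circ g_2$ lies in $\SU_0$. It has $Y$ as a periodic orbit. The point $h_2(X_m)$ lies in $W^u(O(p),\tilde g)$ and differs from $Y_m$ by $-\xi_{m+\tau}\in E$. This vector is not zero, since $Y_m\notin W^u(O(p),\tilde g)$. We take $s=s_m$.
\end{proof}

\subsection{Reaching the stable manifold}

\begin{proof}[End of the proof of Theorem \ref{t.connect}]
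Take $\tilde g,Y,m,s,v$ from Lemma \ref{l.enter}. For small $\theta$ we have $\mu_Y\in\SV$. We build a pseudo-orbit $z_n=\exp_{Y_n}(\xi_n)$, $n\geq m$, to which Lemma \ref{l.sparse} applies.

\smallskip
\emph{Blocks.} Go through $[m,m+\tau)$ from left to right. At the index $n$ we start a \emph{block} $[n,n+L]$, and move to $n+L$, if $d(X_n,U)\leq\theta$ and the indices of $[n,n+L]$ are all less than $m+\tau$, free, and not multiples of $\tau$. Otherwise we make a \emph{single step}. By (C2) and Lemma \ref{l.enter}, there are at most $3\beta n+O(1)$ single steps in $[m,m+n)$. We repeat this pattern periodically.

Given $w\in E_n\setminus\{0\}$, Lemma \ref{l.cones} provides a vector of $w+F_n$, within $\eta|w|$ of $w$, whose orbit lies in $E$ at the start of the next block. Call it the \emph{correction} of $w$. If $l=d$, it is $w$ itself.

Let $\xi_m$ be the correction of $v^E$. On single steps follow the true orbit. On a block follow the path \eqref{e.useful}, transported from a nearby point of $U$ so that it starts and ends in $E$. Then replace its last vector by the correction.

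Jumps occur only at $m$ and in blocks, and the jump at time $n$ has size $O(\eta)|\xi_n|$. A block multiplies the norm by at most $e^{-4\eps L}$, and a single step by at most $e^{\Lambda+1}$. By the choice of $\beta$,
\begin{align}
|\xi_n|&\leq O(1)\,e^{-3\eps(n-m)}|v|&&(m\leq n\leq m+\tau),\label{e.first}\\
|\xi_{n'}|&\leq O(1)\,e^{-4\eps(n'-n)+\eps\tau}|\xi_n|&&(m\leq n\leq n'\leq n+\tau).\label{e.turn}
\end{align}
In particular $\xi_n\to0$. No $z_n$ lies on $Y$. This is clear at free indices, and from any other index the true orbit leads to a free one.

\smallskip
\emph{The derivative along $Y$.} The singular values of $A=A_{\tau-1}\cdots A_0$ are $e^{\tau\chi_i(\nu)+o(\tau)}$. The span $S$ of its $j$ most contracted singular directions tends to $V_j(x)$. Choose a rotation $R$, $\eta$-close to the identity, such that the angle between $RA(S^\perp)$ and $S$ is bounded below in terms of $\eta$ and $d$ only.

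By the cone criterion, $e^{-5\eps\tau}RA$ is hyperbolic of index $j$, and its stable space $E^s$ tends to $V_j(x)$. Also $|Aw|\leq e^{\eps\tau/2}|w|$ for $w\in E^s$. The version of \eqref{e.convex} for vectors then gives
\begin{equation}\label{e.tail}
|e^{-5\eps n}A_{n-1}\cdots A_0w|\leq O(1)\,e^{-4\eps n}|w|\qquad(w\in E^s,\ 0\leq n\leq\tau).
\end{equation}

By Franks' lemma, change the derivatives along $Y$ to $e^{-5\eps}A_n$, with the last one followed by $R$. We get $\hat g\in\SU_1$, which is $O(\eta)$-close to $\tilde g$ and equal to it outside the balls $B(Y_n,r)$. We take $r$ so small that the balls $B(Y_n,10e^\Lambda r)$ are disjoint, miss the closure of the backward orbit of $\exp_{Y_m}(v)$, and contain $z_k$ only if $k\equiv n\pmod\tau$. For $\hat g$ the sequence $(z_n)$ has further jumps, again of size $O(\eta)|\xi_n|$, at the times with $|\xi_{n-1}|\leq r$.

\smallskip
\emph{The end of the pseudo-orbit.} Stop at a very large multiple $n_2$ of $\tau$. This time is in no block, so $\xi_{n_2}\in\SC^E(\eta)$. Project $\xi_{n_2}$ to $E(x)$, and follow the path of Lemma \ref{l.steer} into $V_j$. Its length $n(x)$ does not depend on $\theta$. So one more jump, of relative size $o(1)$, reaches $W^s_{loc}(Y,\hat g)$. From then on follow the true orbit. If $n_2$ is large, this orbit is so close to $Y$ that it obeys the bound \eqref{e.tail} on each turn.

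\smallskip
\emph{The hypotheses of Lemma \ref{l.sparse}.} The initial point is the preimage of $\exp_{Y_m}(v)$, and the first jump time is $m$. For each jump time $n$ take the ball of radius $|\xi_n|/4$ around $z_n$.

By \eqref{e.turn} and \eqref{e.tail}, if $k\equiv n\pmod\tau$ and $k\neq n$, then $|\xi_k|/|\xi_n|\notin[1/2,2]$. So the ball contains neither these $z_k$ nor $Y_n$. If $|\xi_{n-1}|\leq r$, the choice of $r$ excludes all the other points.

Otherwise $n$ is congruent to a free index $n'$. Let $k'\in[m,m+\tau)$ be another index. All the vectors $\xi$ at the positions $n'$ and $k'$ have norm $o(se^{-\eps(\min(n',k')-m)})$, by \eqref{e.first} and \eqref{e.turn}. So the ball contains neither $Y_{k'}$ nor any $z_k$ with $k\equiv k'$. It also misses $O(p)$, since $d(Y_n,Y_{n+\pi})\leq(1+e^{\Lambda\pi})d(Y_n,O(p))$, where $\pi$ is the period of $p$.

Lemma \ref{l.sparse} now gives a map in $\SU$, equal to $\hat g$ near $Y$, for which $W^u(O(p))$ meets $W^s(Y)$.
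\end{proof}

\section{Lyapunov Stable Homoclinic Classes}

In this section $f$ is generic and $H$ is a non-trivial homoclinic class which is Lyapunov stable for $f$. The case of $f^{-1}$ is symmetric.

Let $p\in H$ be periodic. The condition $W^u(O(p),g)\not\subset C(p,g)$ is open and fails for $f$. So (G3) gives
\begin{equation}\label{e.stable}
W^u(O(p),g)\subset C(p,g)\qquad\text{for every $g$ close to $f$.}
\end{equation}

\subsection{Cycles}

Lyapunov stability enters through the next lemma.

\begin{lemma}\label{l.cycle}
Let $g$ be close to $f$, and let $X\neq O(p)$ be a hyperbolic periodic orbit of $g$ with $W^u(O(p))\cap W^s(X)\neq\emptyset$. Then $O(p)$ and $X$ form a cycle for maps arbitrarily close to $g$.
\end{lemma}

\begin{proof}
Take $y$ in the intersection, and let $K$ be the closure of its orbit. Let $g_k\to g$ satisfy (G1). Choose $u_k\in W^u(O(p),g_k)$ and $v_k\in W^s(X,g_k)$ converging to $y$, in the continuations of fixed compact pieces of these manifolds. Take elementary perturbations $h_k\to\mathrm{id}$, supported in balls $b_k$ which shrink to $y$, with $h_k(u_k)=v_k$. The maps $\tilde g_k=g_k\circ h_k$ have heteroclinic orbits from $O(p)$ to $X$, whose closures converge to $K$.

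By \eqref{e.stable} and (G1), $u_k\in H(p,g_k)$. So an orbit of $W^s(O(p),g_k)$ meets $b_k$. After its last visit to $b_k$, it is an orbit of $\tilde g_k$. It follows the forward orbit of $y$ for longer and longer times, so $d(W^s(O(p),\tilde g_k),X)\to0$. Given a neighborhood of $g$, Lemma \ref{l.push} creates within it a connection from $X$ to $O(p)$, for large $k$, without changing $\tilde g_k$ on a fixed neighborhood of $K$. The first connection is therefore preserved.
\end{proof}

\begin{remark}\label{r.unfold}
Let $O$ and $O'$ form a cycle through points $y\in W^u(O)\cap W^s(O')$ and $y'\in W^u(O')\cap W^s(O)$. Let $\Sigma$ be the union of these four orbits. By the Hartman--Grobman theorem, for every large $a$ there is an orbit segment which starts near $y$, turns $a$ times around $O'$, and ends near $y'$. Its endpoints tend to $y$ and $y'$ as $a\to\infty$. The same holds around $O$.

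So two small elementary perturbations create a homoclinic orbit of $O$ which turns $a$ times around $O'$. Alternatively, they create a periodic orbit near $\Sigma$ which makes one long visit to each of $O$ and $O'$, and whose measure is near any prescribed convex combination of $\mu_O$ and $\mu_{O'}$.
\end{remark}

\subsection{Density of periodic measures: proof of Theorem \ref{t.periodic}}

\begin{proposition}\label{p.index}
Let $i$ be the least index of a periodic point of $H$. Every ergodic measure $\mu$ on $H$ has $j(\mu)\geq i$.
\end{proposition}

\begin{proof}
Suppose that $j(\mu)<i$. Then $\mu$ is not periodic, $i\geq2$ and $\chi_i(\mu)>0$. By (G2), choose $p\in H$ of index $i$ whose eigenvalues are real with distinct moduli. By Theorem \ref{t.connect} and Lemma \ref{l.cycle}, maps $g$ arbitrarily close to $f$ have a cycle between $O(p)$ and an orbit $X$ of index $j(\mu)$, with $\mu_X$ arbitrarily close to $\mu$. The set $\Sigma$ of this cycle lies in $C(p,g)$, hence near $H$. We shall find a periodic point of index $i-1$ in $H$, which is a contradiction.

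\smallskip
\emph{Case 1: $H$ has a dominated splitting $E\oplus F$ of index $i-1$.} Take $N$ so large that the splitting is $N$-dominated near $H$, and that $\int a^Ed\mu_{O(p)}<0<\int a^Fd\mu$. We have $a^F-a^E\geq(\log2)/N$. So, by connectedness, some convex combination $\bar\mu$ of $\mu$ and $\mu_{O(p)}$ satisfies
$$\int a^Ed\bar\mu<0<\int a^Fd\bar\mu.$$
By Remark \ref{r.unfold} and (G3), $f$ itself has periodic orbits $R_k$, in smaller and smaller neighborhoods of $H$, with $\mu_{R_k}\to\bar\mu$.

Let $\psi_k$ be the convex combination of $a^E$ and $a^F$ which has mean zero on $R_k$. Its coefficients are bounded away from $0$. So $a^E+\lambda\leq\psi_k\leq a^F-\lambda$ for some $\lambda>0$ independent of $k$. Take $w_k\in R_k$ where the partial sums of $\psi_k$ along the orbit are maximal. The forward sums of $\psi_k$ from $w_k$ are non-positive, and the backward sums are non-negative.

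By Remark \ref{r.discs}, $w_k$ has index $i-1$ and has stable and unstable discs of uniform size. Along a subsequence, the $w_k$ converge to a point of $H$, and the $R_k$ are homoclinically related to one another. Their homoclinic class meets $H$, so it equals $H$ by (G1).

\smallskip
\emph{Case 2: there is no such splitting.} The period of $X$ is large. By Theorem \ref{t.real} we may assume that its eigenvalues are real with distinct moduli. By Franks' lemma we put in general position, along both heteroclinic orbits, the flags of strong stable and strong unstable spaces. Then $\Sigma$ has a dominated splitting into lines $E_1\oplus\dots\oplus E_d$. The bundle $E_{i+1}\oplus\dots\oplus E_d$ is uniformly expanded. The line $E_i$ is contracted along $O(p)$ and expanded along $X$.

Fix a small $\delta>0$. Remark \ref{r.unfold} gives maps $g_k\to g$ with periodic orbits $R_k\to\Sigma$ such that $\chi_i(\mu_{R_k})\to-\delta/2$. Let $n_k$ be the length of the visit of $R_k$ to $O(p)$, and let $w_k$ be the point reached $\lfloor\sqrt{n_k}\rfloor$ steps after this visit starts.

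Consider the forward sums of $\log\|Dg_k|_{E_i}\|+\delta/4$ from $w_k$. Up to bounded errors, they decrease near $O(p)$ and increase near $X$, and they are negative at the end of each visit to $X$. So they are bounded above, uniformly in $k$. By Remark \ref{r.discs}, with $N$ large, $w_k$ has index $i$ and has invariant discs of uniform size. Since $w_k\to O(p)$, the orbit $R_k$ is homoclinically related to $O(p)$ for large $k$.

By (G3), $f$ has orbits homoclinically related to $O(p)$ with $\chi_i>-\delta$, for every $\delta$. By Theorem \ref{t.bcdg}, $f$ is in the closure of an open set of maps $g$ for which $C(p,g)$ contains a hyperbolic periodic point of index $i-1$. By (G3) and (G1), $H$ contains such a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.periodic}]
There is nothing to prove for a trivial class. By (G2), it is enough to approximate a non-periodic ergodic measure $\mu$. Let $p\in H$ have the least index $i$. By Proposition \ref{p.index}, $j(\mu)\geq i$. So the proof of Theorem \ref{t.oneway} gives periodic orbits $X_n$ of $f$ with $\mu_{X_n}\to\mu$ and $W^u(O(p))\cap W^s(X_n)\neq\emptyset$. Then $X_n\subset\overline{W^u(O(p))}\subset H$.
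\end{proof}

\subsection{Density of Bernoulli measures: proof of Theorem \ref{t.bernoulli}}

The orbits just obtained need not be homoclinically related to one another, so we must compare their periods. Recall from \cite[Proposition 2.1]{AC} that $W^u(f^n(p))\pitchfork W^s(p)\neq\emptyset$ if and only if $n\in\ell(p)\Z$.

\begin{lemma}\label{l.period}
For every periodic point $p\in H$, the number $\ell(p)$ is the greatest common divisor of the periods of all the periodic points of $H$.
\end{lemma}

\begin{proof}
Let $X\neq O(p)$ be a periodic orbit in $H$, of period $\pi$. We must show that $\ell(p)$ divides $\pi$. By (G3), $\ell(p)$ is constant near $f$.

Since $X\subset\overline{W^u(O(p))}$, Lemma \ref{l.push} for $f^{-1}$ and Lemma \ref{l.cycle} give a map close to $f$ with a cycle between $O(p)$ and $X$. By Remark \ref{r.unfold}, there is an integer $r$ such that, for every large $a$, a further small perturbation $g$ has $W^u(g^{r+a\pi}(p))\cap W^s(p)\neq\emptyset$. This intersection can be made transverse. So $\ell(p)$ divides $r+a\pi$ for all large $a$, and hence it divides $\pi$.
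\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bernoulli}]
We follow the argument of \cite{ACS}. By Theorem \ref{t.periodic}, it suffices to approximate $\mu_{O(p)}$ for a periodic point $p\in H$. By Lemma \ref{l.period}, there is a non-periodic point $z\in W^u(f^\ell(p))\pitchfork W^s(p)$.

The compact set $O(p)\cup O(z)$ is contained in basic sets $\Omega\subset H$ lying in arbitrarily small neighborhoods of it. Its only invariant measure is $\mu_{O(p)}$, so all the invariant measures of $\Omega$ are close to $\mu_{O(p)}$. The period of $\Omega$ divides $\ell$ by the choice of $z$, and it is a multiple of $\ell$ by Lemma \ref{l.period}. By \cite{Bow}, the measure of maximal entropy of $\Omega$ is the product of a Bernoulli shift with a cyclic permutation of $\ell$ points.

Finally, $\mu$ is weakly mixing if and only if $\mu\times\mu$ is ergodic. This is a $G_\delta$ condition on $\mu$, and we have shown that it holds densely when $\ell=1$.
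\end{proof}

\end{document}
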